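\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\dd{{\rm d}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\Op{{\rm Op}}
\def\Im{{\rm Im}\,}
\def\rc{\rho_{\rm crit}}
\def\proof{\noindent\emph{Proof.}\ }
\def\qed{\hfill$\Box$\medskip}
\newcommand{\result}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Anisotropy, Quantum Geometry and the Bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The big bounce of loop quantum cosmology is established for the exact,
improved quantum dynamics of the Bianchi I model with a massless scalar
field. With the inner product that makes the shear momenta self-adjoint,
evolution is deterministic and \emph{every} physical state joins a
contracting universe to an expanding one. The Kasner transition becomes an
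identity between Dirac observables. Penetration beyond the critical density
is exponentially unlikely, and the effective equations hold through the
bounce with an error of order $1/p_\phi$. With the discrete inner product
used previously, this picture of the bounce is shown to fail in all but
countably many superselection sectors.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{s1}

In general relativity a collapsing universe does not stay nearly isotropic.
Shear grows as fast as the energy density of the stiffest ordinary matter,
and the Weyl curvature diverges together with the Ricci curvature. A mechanism
that removes the big bang must therefore work in the presence of anisotropy.
The Bianchi I model is the first place to test it.

For flat isotropic universes with a massless scalar field, loop quantum
cosmology (LQC) offers such a mechanism. Ashtekar's 2006 article \cite{aa}
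describes the numerical finding \cite{aps} that semi-classical states bounce
at a critical density, and that they follow an effective Friedmann equation
far better than its derivation would suggest. Much has been added since (for
the current status, see \cite{rev}). The evolution operator is essentially
self-adjoint \cite{kl}. In a soluble version of the model all states bounce
and the density is bounded \cite{acs,craig}. The bounce can be described as a
scattering of Wheeler-DeWitt waves \cite{mmo,kp}.

Much less is known with anisotropy. The accepted Bianchi I constraint is that
of Ashtekar and Wilson-Ewing \cite{awe}. It decouples the states of zero
volume, and in vacuum its solutions are determined by their data at the
smallest volume \cite{mmw}. But these facts do not say that a contracting
universe re-expands. The published quantum evolutions known to me
\cite{mmp,djms} use an earlier, separable constraint. For the constraint of
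\cite{awe}, the bounce and the accompanying change of Kasner exponents
\cite{gs,we} have been obtained from effective equations. The validity of such
equations, where it has not been tested numerically, is a conjecture
\cite{dlp}. It has even been questioned whether a single superselection sector
of this model has a proper semi-classical regime \cite{paw}.

Here I treat the quantum equation itself, with no restriction on the size of
the anisotropy. I prove that it is essentially self-adjoint and that all its
physical states bounce (Theorem 1), bound the probability of exceeding the
critical density (Theorem 2), and derive the effective dynamics with an error
estimate (Theorem 3). To my knowledge none of these results was available for
this model.

One qualification should be made at the outset. The volume remains discrete
and the difference equation is unchanged. However, Theorems 1 and 3 use a
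Lebesgue measure for the two anisotropy variables, whereas \cite{awe,mmw} use
a discrete one. There is a reason for this choice: Theorem 4 shows that, in
generic sectors, the discrete measure leads to a spectrum that excludes the
conclusion of Theorem 1.

\section{QUANTUM GEOMETRY OF THE BIANCHI I MODEL}
\label{s2}

Let $a_j$, $j=1,2,3$, be the scale factors. The variables $\lambda_j>0$ of
\cite{awe} are proportional to the square roots of the areas of the faces of
the fiducial cell. Its volume is $V=2\pi\gamma\sqrt\Delta\,\ell_{\rm Pl}^3\,v$,
where $v=2\lambda_1\lambda_2\lambda_3$, $\gamma$ is the Barbero-Immirzi
parameter and $\Delta\,\ell_{\rm Pl}^2$ is the area gap. Set
\be
s=\ln v,\qquad y_j=\ln\lambda_j-\tfrac13\ln (v/2),\qquad
\hbox{so that}\quad \ln a_j=\tfrac13 s-2y_j+{\rm const}.
\label{var}
\ee
The anisotropy $y$ lies in the plane $Y=\{y\in\R^3:\sum y_j=0\}$. Let $n_j$ be
the orthogonal projection of the $j$th unit vector on $Y$. The holonomy in the
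$j$th direction rescales $\lambda_j$ so as to raise $v$ by 2:
\be
(T_j\Psi)(v,y)=\Psi\big(v+2,\,y+\alpha(v)\,n_j\big),\qquad
\alpha(v)=\ln(1+2/v).
\ee
In terms of the internal time $\tau=\sqrt{12\pi G}\,\phi$, the Hamiltonian
constraint is
\be
\partial_\tau^2\Psi=-J\Psi,\qquad
J=\f1{24}\sum_{i\ne j}\Omega_i\Omega_j,\qquad
\Omega_j=\f1{2i}\sqrt v\,(T_j-T_j^\dagger)\sqrt v ,
\label{hc}
\ee
where terms with $v\le0$ are absent. This is the constraint of \cite{awe}, in
the ordering of \cite{mmw} (Eqs.~(2.7)--(2.10) there), which preserves $v>0$.
It superselects the lattices $v_n=\epsilon+4n$, $n\ge0$. Fix
$\epsilon\in(0,4]$.

The squared norm of a state is $\sum_n\|\Psi(v_n,\cdot)\|^2$, and there are
two candidates for the norm in $y$. The \emph{continuous} one is that of
$L^2(Y,\dd^2y)$. The \emph{discrete} one is that of $\ell^2(y_0+\Gamma)$,
where $\Gamma\subset Y$ is the countable group generated by the shifts
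$\alpha(w)n_j$ with $0<w\in\epsilon+2\mathbb Z$. Now, the shear momenta
$k=-i\nabla_y$ commute with $J$. Their classical counterparts are the
constants of motion $V(\dot a_i/a_i-\dot a_j/a_j)$. They exist as self-adjoint
operators in the first case but not in the second. Asking that Dirac
observables be self-adjoint, as in \cite{aa}, thus favors the continuous norm.
I use it except where stated otherwise.

In either case $J$ is symmetric on the space $\mathcal D$ of states with
finite support in $v$, and it preserves $\mathcal D$. Once it is known to be
self-adjoint, physical states are the positive frequency solutions
\be
\Psi(\tau)=e^{i\tau H}\Psi,\qquad H=\sqrt J ,
\ee
with $\Psi$ in the spectral subspace $J>0$. (The restriction matters, because
shear makes $J$ indefinite.) The field momentum is
$p_\phi=\hbar\sqrt{12\pi G}\,H$, and the matter density corresponding to
values $\omega$ of $H$ and $v$ of the volume is
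\be
\rho=\f{p_\phi^2}{2V^2}=\rc\,\f{4\omega^2}{v^2},\qquad
\rc=\f{3}{8\pi\gamma^2\Delta\,G^2\hbar}.
\label{rho}
\ee
With the value of $\Delta$ now in use, $\rc$ is $0.41$ times the Planck
density, half the figure quoted in \cite{aa}.

The shifts in $y$ commute with one another and can be diagonalized together,
as noted in \cite{mmw}. The shift by $\alpha(v)n_j$ then becomes a phase
$u_j(v)$. For the continuous norm this is a Fourier transform, and
\be
u_j(v)=e^{ik_j\alpha(v)},\qquad k\in Y .
\ee
Expanding (\ref{hc}), one finds that $J$ is a direct integral of Jacobi
matrices,
\begin{align}
(Jf)(v)&=-A(v)f(v+4)+D(v)f(v)-\bar A(v-4)f(v-4),\label{jac}\\
A(v)&=\tfrac1{96}\sqrt{v(v+4)}\,(v+2)\,t(v),&
t(v)&=\textstyle\sum_{i\ne j}u_i(v)\,u_j(v+2),\nonumber\\
D(v)&=\tfrac1{96}\,v\,\big[(v+2)\,d(v)+(v-2)_+\,d(v-2)\big],&
d(v)&=\textstyle\sum_{i\ne j}u_i(v)\,\bar u_j(v).\nonumber
\end{align}
Here $x_+=\max(x,0)$, and the last term in (\ref{jac}) is absent at
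$v=\epsilon$. The fiber $k=0$ is the isotropic model.

Two standard facts about Jacobi matrices with $A\ne0$ will be needed
\cite{teschl}. First, such a matrix is essentially self-adjoint if, for some
real $E$, the recursion $Jf=Ef$ has a solution for large $v$ that is not
square summable. Second, the basis vector $|\epsilon\rangle$ is then cyclic.
If $\mu$ is its spectral measure, the solutions $P_n(E)=f(v_n)/f(\epsilon)$ of
the full recursion form an orthonormal basis of $L^2(\mu)$ and give the
eigenfunction expansion. Note also that if almost every fiber is essentially
self-adjoint, then so is $J$ on $\mathcal D$: a vector orthogonal to
$(J\pm i)\mathcal D$ vanishes in almost every fiber.

\section{APPLICATION: THE ANISOTROPIC BOUNCE}
\label{s3}

We can now put four questions to the model.
\begin{quote}
$\bullet$ Does (\ref{hc}) define a unique evolution, and does every state
emerge from the Planck regime, however large its shear?\\
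$\bullet$ How far can a state penetrate beyond the critical density?\\
$\bullet$ Why should effective equations be trusted at the bounce?\\
$\bullet$ Do the answers depend on the inner product?
\end{quote}

\subsection{Eigenfunctions}

Set $\kappa^2=|k|^2/6$. Call $k$ \emph{regular} if $t(v_n)\neq0$ for all $n$.
Each $t(v_n)$ is real analytic in $k$ and equals 6 at $k=0$. Hence almost
every $k$ is regular.

\result{Lemma} \emph{Every fiber $J(k)$ is essentially self-adjoint. For
regular $k$, its spectrum in $(-\kappa^2,\infty)$ is simple and purely
absolutely continuous. This spectral subspace has a basis of eigenfunctions
$e_{k,p}$, $p>0$, with eigenvalue $E=p^2-\kappa^2$, orthonormal with respect
to $\dd p$, such that}
\be
e_{k,p}(v)=\sqrt{\f2{\pi v}}\,\Big[v^{ip}+S(k,p)\,v^{-ip}+O(1/v)\Big],
\qquad |S(k,p)|=1,
\label{asym}
\ee
\emph{locally uniformly in $p$.}\medskip

\proof Since $\sum k_j=0$ and $\sum k_j^2=6\kappa^2$, Taylor expansion for
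small $\alpha,\beta$ gives
\[
\sum_{i\ne j}e^{i(k_i\alpha+k_j\beta)}
=6-6\kappa^2(\alpha^2+\beta^2-\alpha\beta)+O(|\alpha|^3+|\beta|^3).
\]
Therefore
\be
t(v)=6-24\kappa^2/v^2+O(v^{-3}),\qquad d(v)=6-72\kappa^2/v^2+O(v^{-3}).
\label{td}
\ee
In particular only finitely many $A(v_n)$ can vanish. If some do, $J(k)$ is
the direct sum of a finite matrix and a Jacobi matrix with $A\neq0$.

Put $\theta_n=\sum_{l\ge n}\arg t(v_l)=O(v_n^{-2})$ and
$f(v_n)=2v_n^{-1/2}e^{i\theta_n}g_n$. Then $Jf=Ef$ becomes the real equation
\be
\pi_n=\pi_{n-1}+(U_n-Em_n)\,g_n,\qquad \pi_n:=w_n(g_{n+1}-g_n),
\label{sl}
\ee
with the boundary condition $\pi_{-1}=0$. Here $m_n=4/v_n$,
$w_n=(v_n+2)|t(v_n)|/24$, $w_{-1}=0$ and $U_n=m_nD(v_n)-w_n-w_{n-1}$. By
(\ref{td}), up to terms $O(v_n^{-2})$, we have $w_n=(v_n+2)/4-\kappa^2/v_n$
and $m_nD(v_n)=v_n/2-6\kappa^2/v_n$. So, with $\delta_n=\ln(v_{n+1}/v_n)$,
\be
1/w_n=\delta_n+O(v_n^{-2}),\qquad m_n=\delta_n+O(v_n^{-2}),\qquad
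U_n=-\kappa^2\delta_n+O(v_n^{-2}).
\label{three}
\ee
The vector $X_n=(g_n,\pi_{n-1})$ is therefore propagated by matrices of unit
determinant, and
\[
X_n=\big(e^{-\delta_nM}+O(v_n^{-2})\big)X_{n+1},\qquad
M=\begin{pmatrix}0&1\\-p^2&0\end{pmatrix}.
\]

We next construct a Jost solution. Let $p$ range over a compact subset of
$\{\Im p\ge0,\ p\ne0\}$. For $Z_n=v_n^{-ip}X_n$ the recursion reads
$Z_n=(e^{\delta_n(ip-M)}+R_n)Z_{n+1}$, with $R_n=O(v_n^{-2})$. The matrix
$ip-M$ has eigenvalues $0$ and $2ip$, and it annihilates $(1,ip)$. Hence
$(v_l/v_n)^{ip-M}$ is uniformly bounded for $l\geq n$, and
\[
Z_n=(1,ip)+\sum_{l\ge n}(v_l/v_n)^{ip-M}R_l\,Z_{l+1}
\]
is a contraction on bounded sequences with $n\ge n_0$, for $n_0$ large. Its
fixed point solves the recursion and is continuous in $p$. We obtain a
solution $g^+$ of (\ref{sl}) with $X_n^+=v_n^{ip}[(1,ip)+O(1/v_n)]$. For real
$p$ the corresponding $f^+$ is not square summable. This proves essential
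self-adjointness.

Now let $k$ be regular. Continue $X^+_n$ down to $n=0$ and write
$X_0^+=(g_0^+,F)$. For $p>0$ the Wronskian of $\bar g^+$ and $g^+$ is
independent of $n$ and equals $2ip$. Thus $\Im(\bar g_0^+F)=p$, whence
$F\ne0$. For $p$ in the open first quadrant, $f^+$ is square summable and
$(J-E)f^+$ is supported at $v=\epsilon$. Evaluating it there gives
\[
\langle\epsilon|(J-E)^{-1}|\epsilon\rangle=-m_0\,g_0^+/F .
\]
The right side extends continuously to $p>0$, where its imaginary part is
$m_0p/|F|^2$. By Stieltjes inversion, on $(-\kappa^2,\infty)$ we have
\[
\dd\mu=\f{m_0\,p}{\pi|F|^2}\,\dd E=\f{2m_0\,p^2}{\pi|F|^2}\,\dd p .
\]
The solution with $X_0=(1,0)$ is $g=(F\bar g^+-\bar Fg^+)/2ip$, and it has
$|f(\epsilon)|^2=m_0$. Multiplying it by $\sqrt{2/\pi}\;p/|F|$ therefore
normalizes it with respect to $\dd p$. Up to a phase, the result is
$(g^++S\bar g^+)/\sqrt{2\pi}$ with $S=-F/\bar F$. This is (\ref{asym}). \qed

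\subsection{Every state bounces}

By the Lemma, physical states are in unitary correspondence with square
integrable functions $\tilde\Psi(k,p)$ on the region $p>\kappa$:
\be
\Psi(v,y;\tau)=\f1{2\pi}\int\dd^2k\int_\kappa^\infty\!\dd p\;
\tilde\Psi(k,p)\,e_{k,p}(v)\,e^{i(k\cdot y+\omega\tau)},\qquad
\omega=\sqrt{p^2-\kappa^2}.
\ee
The Wheeler-DeWitt equation of the model is
$\partial_\tau^2\Psi=(\partial_s^2-\frac16\nabla_y^2)\Psi$ on $L^2(\R\times Y)$.
Associate with $\tilde\Psi$ a contracting and an expanding solution of it:
\begin{align}
\Psi_{\rm in}&=(2\pi)^{-3/2}\int\dd^2k\,\dd p\;\tilde\Psi\,
e^{i(ps+k\cdot y+\omega\tau)},\nonumber\\
\Psi_{\rm out}&=(2\pi)^{-3/2}\int\dd^2k\,\dd p\;S\,\tilde\Psi\,
e^{i(-ps+k\cdot y+\omega\tau)}.
\end{align}
To compare the two theories, embed lattice functions isometrically in
$L^2(\R,\dd s)$ as step functions: $(\iota f)(s)=f(v_n)/\sqrt{\delta_n}$ for
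$\ln v_n\le s<\ln v_{n+1}$, and $\iota f=0$ for $s<\ln\epsilon$.

\result{Theorem 1} \emph{In every sector $\epsilon$, $J$ is essentially
self-adjoint, and every physical state satisfies}
\be
\lim_{\tau\to-\infty}\|\iota\Psi(\tau)-\Psi_{\rm in}(\tau)\|=0,\qquad
\lim_{\tau\to+\infty}\|\iota\Psi(\tau)-\Psi_{\rm out}(\tau)\|=0 .
\label{scat}
\ee
\emph{The map $\Psi_{\rm in}\mapsto\Psi_{\rm out}$ is unitary from all
contracting onto all expanding positive frequency solutions. As
$\tau\to\pm\infty$, the joint probability distribution of $(s/|\tau|,\,y/\tau)$
converges to that of the Dirac observables $(p/\omega,\,k/6\omega)$.}\medskip

\proof Self-adjointness follows from the Lemma, and unitarity from $|S|=1$.

Recall how free waves move. Let $X$ be the position and $\xi$ its conjugate
momentum. The operator $e^{-i\tau\omega}e^{i\eta\cdot X/\tau}e^{i\tau\omega}$
sends $\psi(\xi)$ to
$e^{i\tau[\omega(\xi-\eta/\tau)-\omega(\xi)]}\psi(\xi-\eta/\tau)$. As
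$|\tau|\to\infty$ this tends in $L^2$ to $e^{-i\eta\cdot\nabla\omega}\psi$,
first for test functions supported where $\omega>0$ and then by density. So
the distribution of $X/\tau$ converges to that of $-\nabla\omega$. Thus
$s/\tau\to-p/\omega$ for $\Psi_{\rm in}$ and $s/\tau\to p/\omega$ for
$\Psi_{\rm out}$, while $y/\tau\to k/6\omega$ for both. The statements about
$s$ also hold at fixed $k$.

Fix a regular $k$, and suppose first that $\tilde\Psi(k,\cdot)$ has compact
support in $(\kappa,\infty)$. By (\ref{asym}),
\[
\iota e_{k,p}=(2\pi)^{-1/2}\,\big(e^{ips}+Se^{-ips}\big)\,1_{s\ge\ln\epsilon}
+r_p(s),\qquad |r_p(s)|\le Ce^{-s}\,1_{s\ge\ln\epsilon}.
\]
So $p\mapsto\tilde\Psi\,r_p$ is an integrable function with values in
$L^2(\R)$. Since $\dd\omega/\dd p>0$, the Riemann-Lebesgue lemma shows that
$\int\dd p\,\tilde\Psi\,r_p\,e^{i\omega\tau}$ tends to zero in norm. Therefore
\[
\iota\Psi(\tau)=1_{s\ge\ln\epsilon}\,(\Psi_{\rm in}+\Psi_{\rm out})+o(1).
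\]
As $\tau\to-\infty$, all the probability of $\Psi_{\rm in}$ moves to
$s=+\infty$ and all that of $\Psi_{\rm out}$ to $s=-\infty$. As
$\tau\to+\infty$ their roles are exchanged. This proves (\ref{scat}) in the
fiber. The three maps from $\tilde\Psi(k,\cdot)$ to $\iota\Psi$,
$\Psi_{\rm in}$ and $\Psi_{\rm out}$ are isometries. Hence the support
condition can be dropped, and dominated convergence in $k$ gives (\ref{scat}).
The last assertion follows from the motion of free waves, because $\iota$
displaces $s$ by at most $\delta_0$. \qed

Since $p/\omega\ge1$, the volume grows exponentially in both directions of
internal time. By (\ref{var}), the Kasner exponents
$K_j^\pm=\lim_{\tau\to\pm\infty}\ln a_j/\ln v$ are the commuting Dirac
observables
\be
K_j^\pm=\f13\mp\f{k_j}{3p},\qquad\hbox{whence}\qquad K_j^+=\f23-K_j^- .
\label{kasner}
\ee
Wilson-Ewing obtained this rule from the effective equations \cite{we}. We see
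that it is exact on the whole physical Hilbert space. In particular, quantum
fluctuations neither broaden nor narrow the distribution of the exponents
across the bounce.

The argument is robust. It uses only the half-lattice structure and
(\ref{three}), so it applies to any factor ordering or inverse volume
correction that respects these. An example is the equation of \cite{aa} in the
sector $\epsilon=2$, where $w_n=(v_n+2)/4$, $U_n=0$ and $m_n=4B(v_n)/K$ in the
notation of that paper. The Lemma also covers the vacuum constraint $J\Psi=0$.
For regular $k\ne0$ its solution is $e_{k,\kappa}$, which contains contracting
and expanding Kasner waves with equal weight.

\subsection{The critical density}

Theorem 1 concerns the distant past and future. The next result holds at all
times.

\result{Theorem 2} \emph{Let $\Psi$ be a normalized physical state in the
spectral subspace $H\ge\omega_0$. Let $v_\star=2\omega_0$ be the volume at
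which (\ref{rho}) gives $\rho=\rc$ for $\omega=\omega_0$. Then, for
$2\le R\le v_\star-8$ and all $\tau$,}
\be
{\rm Prob}\,(v\le R;\tau)\le\exp\Big[-\f{(v_\star-R-8)^2}{2v_\star}\Big].
\label{barrier}
\ee
\emph{This is also true for the discrete norm, for any self-adjoint extension
of $J$.}\medskip

\proof Let $\psi\in\mathcal D$. Since the shifts in $y$ are unitary,
\[
\|(\Omega_j\psi)(w)\|^2\le\f w2\Big[(w+2)\|\psi(w+2)\|^2
+(w-2)_+\|\psi(w-2)\|^2\Big].
\]
Summing over $w$ gives $\|\Omega_j\psi\|\le\|\bar v\psi\|$, where
$\bar v=\max(v,2)$. Moreover,
\[
24\,\langle\psi,J\psi\rangle=\Big\|\sum_j\Omega_j\psi\Big\|^2
-\sum_j\|\Omega_j\psi\|^2 ,
\]
and the right side lies between $-3\|\bar v\psi\|^2$ and $6\|\bar v\psi\|^2$.
So, if $Q_R$ projects on $v\le R$, then $\|Q_RJQ_R\|\le R^2/4$. Because $J$
changes $v$ by at most 4, it follows that
$\|J^mQ_R\|\le\prod_{l=1}^m(R+4l)^2/4$. On the other hand
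$\|J^{-m}\Psi(\tau)\|\le(4/v_\star^2)^m$. Hence
\[
\|Q_R\Psi(\tau)\|^2\le\prod_{l=1}^m\Big(\f{R+4l}{v_\star}\Big)^4 .
\]
Choose $m=\lfloor(v_\star-R)/4\rfloor$, so that $v_\star-R-4l\ge4(m-l)$. Using
$\ln x\le x-1$, the product is at most $\exp[-8m(m-1)/v_\star]$. Finally,
$m-1\ge(v_\star-R-8)/4$. \qed

The bound does not depend on the shear or on the shape of the state. The
probability of reaching any fixed fraction of $v_\star$ is exponentially small
in $p_\phi$. For an arbitrary state, split it at $H=\omega_0$. Then
${\rm Prob}(v\le R;\tau)^{1/2}$ is at most ${\rm Prob}(H<\omega_0)^{1/2}$ plus
the square root of the right side of (\ref{barrier}). In the soluble isotropic
model, a suppression of this kind was found from the explicit eigenfunctions
\cite{craig}.

\subsection{Effective equations}

Consider now large field momenta, $H\sim1/h$ with $h$ small. Set $x=hv$,
$\sigma=hk$ and $\J=h^2J$. The effective constraint of \cite{awe} states that
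$(h\omega)^2=\E$, where
\be
\E(x,b,\sigma)=\f{x^2}{24}\sum_{i\ne j}\sin b_i\,\sin b_j,\qquad
b_j=b+\f{2\sigma_j}x,\qquad b\in\R/\pi\mathbb Z .
\ee
The volume, the density and the directional Hubble rates are all functions of
$(x,b,\sigma)$. The momenta $\sigma$ are conserved. The effective equations
are $\dd a/\dd\tau=\{a,\sqrt\E\}$, with
$\{a,c\}=2(\partial_ba\,\partial_xc-\partial_xa\,\partial_bc)$. For $\sigma=0$
they give $(\dd\ln x/\dd\tau)^2=1-\rho/\rc$. Since $\dot\phi^2=2\rho$ in
proper time, this is the modified Friedmann equation of \cite{aa}.

Take as observables the smooth functions $a=\sum_ma_m(x,\sigma)e^{2imb}$ with
compact support in $x>0$ and $\sigma$. They are quantized by
\be
(\Op(a)f)(v)=\sum_ma_m(hv,hk)\,f(v+4m),\qquad
\|\Op(a)\|\le\sum_m\sup|a_m| ,
\ee
with $f=0$ for $v\le0$. Fix a compact interval $I\subset(0,\infty)$ and a real
$\chi\in C_c^\infty(0,\infty)$ with $\chi(E)=\sqrt E$ near $I$. Let
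$\Phi_\tau$ be the flow generated by $\chi(\E)$. It is the effective flow
wherever $\E$ is near $I$.

\result{Theorem 3} \emph{For each observable $a$ and each $T>0$ there is a
constant $C$, independent of $h\le1$ and of the state, such that every
normalized physical state in the spectral subspace $\J\in I$ satisfies}
\be
\big|\langle\Psi(\tau),\Op(a)\Psi(\tau)\rangle
-\langle\Psi,\Op(a\circ\Phi_\tau)\Psi\rangle\big|\le C\,h,\qquad|\tau|\le T.
\label{egorov}
\ee

\proof We follow the usual route to Egorov's theorem \cite{zw}. Care is needed
because $\J$ is unbounded, its symbol is singular at $x=0$, and its square
root is non-local. All estimates below are in operator norm in a fiber. They
are uniform for $\sigma$ and the supports of symbols in fixed compact sets.

\emph{(i) The flow is complete.} Where $\chi(\E)$ generates any motion, $\E$
is bounded above and bounded away from zero. Since $\E\le x^2/4$, $x$ is
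bounded away from zero there. Also $x\sin b_j=x\sin b+O(1)$, so
$\E=\frac14(x\sin b)^2+O(1+|x\sin b|)$. Thus each $x\sin b_j$ is bounded, and
$\dd x/\dd\tau=-2\chi'(\E)\,\partial_b\E=O(x)$. Consequently the functions
$a\circ\Phi_\tau$, $|\tau|\le T$, have a common compact support and uniformly
bounded derivatives of each order.

\emph{(ii) Products with $\J$.} By (\ref{jac}),
$(\J f)(v)=\sum_{|l|\le1}c_l(x)f(v+4l)$, with $|c_l|\le C(1+x^2)$ on the
lattice. On compact subsets of $x>0$ the $c_l$ are smooth in $(x,h)$ up to
$h=0$, because $u_j=\exp[i(\sigma_j/h)\ln(1+2h/x)]$. At $h=0$ they give
\[
\sum_lc_l\,e^{2ilb}=\f{x^2}{48}\sum_{i\ne j}
\big[\cos(b_i-b_j)-\cos(b_i+b_j)\big]=\E .
\]
The coefficient of $f(v+4l+4m)$ is $c_l(x)\,a_m(x+4hl)$ in $\J\Op(a)$ and
$a_m(x)\,c_l(x+4hm)$ in $\Op(a)\J$. Choose $\eta>0$ so that $x>8\eta$ on the
support of $a$. For $|m|\le\eta/h$, expand these coefficients by Taylor's
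formula. The remainders grow at most quadratically in $m$. The terms with
$|m|>\eta/h$ sum to $O(h^2)$, by the rapid decay of $a_m$ and the bound on
$c_l$. Hence, for some fixed $r$,
\begin{align}
\J\,\Op(a)&=\Op(\E a)+O(h\,\|a\|_{C^r}),\label{prod}\\
[\J,\Op(a)]&=-ih\,\Op(\{\E,a\})+O(h^2\|a\|_{C^r}).\label{comm}
\end{align}
There is no domain problem: $\Op(a)$ maps into finitely supported sequences,
and these form a core for $\J$.

\emph{(iii) Functions of $\J$.} Differentiating $e^{-it\J}\Op(e^{it\E}a)$ in
$t$ and using (\ref{prod}) gives
$e^{it\J}\Op(a)=\Op(e^{it\E}a)+O(h(1+|t|)^{r+1})$. Any $\zeta\in C_c^\infty(\R)$
is a superposition of the functions $e^{itE}$ with a rapidly decreasing
weight. Therefore
\be
\zeta(\J)\,\Op(a)=\Op(\zeta(\E)\,a)+O(h).
\label{func}
\ee
Next, we have
\[
[e^{it\J},\Op(a)]=i\int_0^te^{it'\J}\,[\J,\Op(a)]\,e^{i(t-t')\J}\,\dd t' .
\]
By (\ref{comm}) this is $O(h|t|)$, and the same is true with $\{\E,a\}$ in
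place of $a$. So we may insert (\ref{comm}) in the integrand and move the last
exponential to the left, obtaining
\[
[e^{it\J},\Op(a)]=h\,t\,e^{it\J}\,\Op(\{\E,a\})+O(h^2(1+t^2)).
\]
Integrating against the Fourier transform of $\chi$, and applying (\ref{func})
with $\zeta=\chi'$, we find
\be
[\chi(\J),\Op(a)]=-ih\,\Op(\{\chi(\E),a\})+O(h^2).
\label{key}
\ee

\emph{(iv) Evolution.} Let $W(\tau)=e^{i\tau\chi(\J)/h}$. On the states under
consideration $W(\tau)=e^{i\tau H}$. By (i) and (\ref{key}), the derivative of
$W(\tau')^\dagger\,\Op(a\circ\Phi_{\tau-\tau'})\,W(\tau')$ with respect to
$\tau'$ is $O(h)$. Integrating from $0$ to $\tau$ gives (\ref{egorov}). \qed

Suppose a family $\Psi_h$ is peaked at a point $z$, in the sense that
$\langle\Op(a)\rangle\to a(z)$ for all $a$. Then $\Psi_h(\tau)$ is peaked at
$\Phi_\tau(z)$ before, during and after the bounce. Such families exist
whenever $\E(z)$ is interior to $I$. Take a Gaussian packet of width $\sqrt h$
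at $z$ and apply $\zeta(\J)$, with $\zeta$ supported in $I$ and equal to 1
near $\E(z)$. By (\ref{func}) this changes the packet by $o(1)$. But
(\ref{egorov}) applies equally to widely spread states.

This explains the accuracy that was left as a puzzle in \cite{aa}. The small
parameter is $h\sim\hbar\sqrt G/p_\phi$, and $\rho/\rc$ need not be small at
all. A physical argument to this effect was given for isotropic models in
\cite{rwe}.

\subsection{The discrete inner product}

For the discrete norm, the fibers of $J$ are labelled by the characters of
$\Gamma$, with Haar measure. For a typical character the phases $u_j(v)$ do
not tend to 1 at large volume. They act as a random medium.

\result{Theorem 4} \emph{Let $\epsilon$ be transcendental and use the discrete
norm. Then $J$ is essentially self-adjoint, and almost every fiber has purely
singular spectrum. Every non-zero physical state spends an infinite time at
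the smallest volume:}
\be
\int_{-\infty}^\infty{\rm Prob}\,(v=\epsilon;\tau)\,\dd\tau=\infty .
\label{sojourn}
\ee

\proof The positive numbers $\epsilon+2n$ obey no multiplicative relation, as
one would give a polynomial equation for $\epsilon$. So the $\alpha(w)$ are
rationally independent, and $\Gamma$ is freely generated by the
$\alpha(w)n_1$ and $\alpha(w)n_2$. Under Haar measure the triples $u(w)$ are
then independent and uniform on the torus $u_1u_2u_3=1$. It follows that the
triples $(d_n,d_n',t_n):=(d(v_n),\,d(v_n+2),\,t(v_n))$ are independent and
identically distributed. Since $t_n$ is a non-zero trigonometric polynomial,
it almost surely does not vanish and $\ln|t_n|$ is square integrable.

Fix a real $E$ and let $f$ solve $Jf=Ef$ with $f(\epsilon)=1$. Write
$f(v_n)=v_n^{-1/2}e^{i\theta_n}g_n$, now with $\theta_0=0$ and
$\theta_{n+1}=\theta_n-\arg t_n$. Set
$\eta_n=d'_{n-1}g_n-|t_{n-1}|g_{n-1}$. For $n\ge1$, (\ref{jac}) becomes
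\[
(v_n+2)\big(d_ng_n-|t_n|g_{n+1}\big)+(v_n-2)\,\eta_n=96E\,g_n/v_n .
\]
Thus the non-zero vectors $\xi_n=(g_n,\eta_n)$ obey $\xi_{n+1}=M_nN_n\,\xi_n$,
where
\[
M_n=\f1{|t_n|}\begin{pmatrix}d_n&1\\ d_nd_n'-|t_n|^2&d_n'\end{pmatrix},\qquad
N_n=\begin{pmatrix}1&0\\ \f{-96E}{v_n(v_n+2)}&\f{v_n-2}{v_n+2}\end{pmatrix}.
\]
The $M_n$ are independent, identically distributed elements of $SL(2,\R)$, and
$\ln\|M_n\|$ is square integrable. The $N_n$ are not random and tend to the
identity.

We use Furstenberg's theorem in the following form \cite{bl}. Suppose that
$\ln\|M_n\|$ is integrable, and that the support of $M_n$ generates a
non-compact group which preserves no finite set of directions. Then
$L^{-1}\,\mathbb E\ln\|M_L\cdots M_1\xi\|$ converges to a positive constant,
uniformly over unit vectors $\xi$.

The hypotheses hold here. For $u(v_n)=u(v_n+2)=(1,1,1)$ we get
$M_n=\left(\begin{smallmatrix}1&1/6\\0&1\end{smallmatrix}\right)$. Its powers
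are unbounded, and the only finite set of directions it preserves is the
single direction $(1,0)$. For $u(v_n)=(1,1,1)$ and $u(v_n+2)=(1,-1,-1)$ we get
$d_n=6$, $d_n'=-2$ and $|t_n|=2$. The lower left entry of $M_n$ is then $-8$,
so this matrix moves $(1,0)$.

Choose $L$ with $\mathbb E\ln\|M_L\cdots M_1\xi\|\ge2$ for all unit $\xi$.
Insert the factors $N_n$ in a block of $L$ consecutive matrices. This changes
the logarithm by an amount that tends to zero with $1/n$, uniformly in $\xi$,
and is dominated by $C\sum(1+\ln\|M_l\|)$, summed over the block. So, for
large $n$, the increments of $\ln\|\xi_n\|$ over successive blocks have
conditional mean at least 1 and bounded second moments. By the strong law for
martingales, $\|\xi_n\|$ almost surely grows exponentially along the ends of
the blocks. As $\|\xi_n\|\le C(|g_n|+|g_{n-1}|)$, the sequence $P_n(E)=f(v_n)$
is almost surely not polynomially bounded.

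In particular it is not square summable, which proves essential
self-adjointness. By Fubini's theorem, in almost every fiber the set of $E$
for which $P_n(E)$ is polynomially bounded has Lebesgue measure zero. But
$\int\sum_{n\ge1}n^{-2}|P_n|^2\,\dd\mu<\infty$, so $\mu$ is carried by this
set. Hence $\mu$ is singular. (This step is the standard argument for random
Jacobi matrices \cite{bl}.)

Finally, in each fiber the amplitude $\langle\epsilon|\Psi(\tau)\rangle$ is
the Fourier transform of a singular measure in $\omega=\sqrt E$. Because
$|\epsilon\rangle$ is cyclic, this measure is non-zero wherever $\Psi$ is. The
Fourier transform of a non-zero singular measure is not square integrable.
Integrating over the fibers gives (\ref{sojourn}). \qed

For the continuous norm, by Plancherel's theorem, the integral in
(\ref{sojourn}) equals
$2\pi\int\dd^2k\,\dd p\,(\omega/p)\,|\tilde\Psi|^2|e_{k,p}(\epsilon)|^2$. This
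is finite on a dense set of states. The two inner products therefore lead to
different physics.

We can now answer the four questions. With the continuous norm, evolution is
unique and every state re-expands. The critical density is a barrier with an
exponentially small tail. The effective equations are the large $p_\phi$ limit
of the quantum evolution, in the Planck regime as elsewhere. And the choice of
inner product is essential to the first of these conclusions.

\section{DISCUSSION}
\label{s4}

The bounce reported in \cite{aa} for semi-classical isotropic states thus
extends to all physical states of an anisotropic model, including those
dominated by shear. The mechanism is simple. Quantum geometry turns the volume
axis into a half-line, so that each eigenfunction is a standing wave. Shear
lowers the threshold of the continuum to $-\kappa^2$ and changes the phase of
the reflected wave, but reflection remains total.

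This could not have been read off from the effective equations, which also
have solutions that never become large. Take $\sigma=(c,-c,0)$ with $c>0$. At
$x=3c/\pi$ we have $\sum\sin b_j=0$, so $\E<0$ for every $b$. Yet $\E=x^2/4>0$
at $x=c/\pi$, $b=\pi/2$. The effective orbit through the latter point is
trapped for ever below $x=3c/\pi$. A quantum state peaked on it follows it for
any fixed time as $h\to0$, by Theorem 3. By Theorem 1 it must nevertheless
tunnel out, with probability one, in both directions of time.

Several questions remain open. The constant in Theorem 3 depends on $T$, and
the example just given shows that no bound uniform in time can hold for all
states. One may still hold for states that arrive from large volume. Theorem 4
supports the doubt raised in \cite{paw}, but it does not cover algebraic
values of $\epsilon$, such as $\epsilon=4$. Nor does it decide whether the
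singular spectrum is pure point, or forbid states that imitate a classical
universe for a long but finite time. Most importantly, the reduction to Jacobi
matrices relies on the conservation of the shear momenta and of $p_\phi$.
Spatial curvature or a scalar potential would couple the fibers. Since
Bianchi I epochs are believed to be the building blocks of generic space-like
singularities, controlling that coupling is the natural next step toward the
general singularity resolution theorems called for in \cite{aa}.

\end{document}
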